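\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ind}{\mathbf{1}}

\title{Virtual implementation with finite mechanisms:\\ a bloc formation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the social choice functions that a finite mechanism without transfers can approximate in all of its Nash equilibria, pure and mixed. The characterization holds for two or more agents and for every finite domain of nonconstant expected utility preferences. It consists of one condition, bloc consistency: the guarantees that the function gives to disjoint coalitions must be compatible. Sufficiency rests on a mechanism in which agents form blocs and a small lottery rewards sincerity. Necessity rests on a minimax theorem for teams whose members randomize independently. We apply the result to binary decisions, voting rules and Maskin monotonic rules.
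\end{abstract}

\section{Introduction}

A designer who does not know the preferences of a group would like every equilibrium of her procedure to deliver the right decision. Virtual implementation asks slightly less, since it tolerates an arbitrarily small probability of error. By the results of \cite{M88} and \cite{AS91}, this concession removes essentially all obstacles once there are three agents. The standard constructions, however, dispose of unwanted outcomes through integer or modulo games, which either have no equilibrium by design or leave mixed equilibria in place \citep{J92}. \cite{AM92} give a finite mechanism that is free of these defects. They assume that each agent can be made worse off without making any other agent worse off. This is natural when money is available, but it fails as soon as two agents have the same preferences. In particular, it fails in every binary election with three or more voters. What finite mechanisms can virtually implement without such an assumption has, to our knowledge, remained an open question.

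This paper answers the question for social choice functions under complete information. The starting point is the Bloc formation mechanism that \cite{KN23} devise for majority rule. There, a group whose members send matching messages imposes its option, two such groups can never conflict, and a lottery makes sincere messages optimal in the remaining cases. We show that a general version of this idea describes everything that finite mechanisms can do. Each social choice function gives certain coalitions a claim to a set of lotteries. The function is \textit{bloc consistent} if the claims of disjoint coalitions can always be honored together. Our main result is that bloc consistency is necessary and sufficient for virtual implementation by finite mechanisms.

The first contribution is the mechanism. Agents report the state in many parallel rounds, and in each round the claim of every bloc is honored. A small lottery elicits each agent's own preferences and is adjusted so that false reports unravel. The difficulty is that an agent cannot be rewarded without also rewarding those who share her preferences. We overcome it in two ways, according to whether or not society is split into two teams with exactly opposite preferences.

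The second contribution is the proof that no finite mechanism does better. Suppose that a team does well in every equilibrium of a game against an opposing team. As its members cannot correlate their messages, the minimax theorem does not provide a strategy that guarantees this payoff. We show that the team nonetheless has a guarantee of a weaker, topological kind, and that such guarantees of disjoint coalitions are always compatible.

The condition has bite. With two options, it is equivalent to monotonicity. With an odd electorate, it holds for plurality, Borda and all Condorcet consistent rules. With an even electorate, it holds for plurality when ties are broken at random and can fail when they are broken alphabetically. It can also fail for a rule that satisfies the hypotheses of Maskin's theorem on a domain of strict preferences. Such a rule is exactly implementable with an integer game, yet finite mechanisms cannot even approximate it.

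Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} states the model and the characterization. Section \ref{sec:mech} builds the mechanism, Section \ref{sec:nec} proves necessity and derives its consequences, and Section \ref{sec:conc} concludes. The appendix contains the equilibrium analysis of the mechanism and an extension to compact message spaces.

\section{Review of the literature}\label{sec:lit}

The closest result is that of \cite{AM92}. Under the assumption recalled above and with at least three agents, they virtually implement every social choice function in iteratively undominated strategies, a stronger notion than ours. \cite{JL} treat correspondences, again under a transferability assumption. We borrow two devices from Abreu and Matsushima: the lottery that elicits an agent's own preferences, and the division of the outcome into many rounds. Their fines are not available here, and the adjustments that replace them are new.

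For exact implementation in the sense of \cite{M99}, the gains from lotteries are studied by \cite{B07}, \cite{BO08} and \cite{X22}, who allow infinite mechanisms. \citet[Example 4]{J92} shows that finiteness matters when mixed equilibria count. \cite{CKSX22} prove that Maskin monotonicity suffices for finite mechanisms when both lotteries and transfers are available. \cite{CKR23} dispense with transfers but tolerate some undesirable mixed equilibria.

Our blocs extend those of \cite{KN23} from majorities to arbitrary coalitions and from two options to sets of lotteries. Bloc consistency is akin to the superadditivity of effectivity functions \citep{MP82}, and Lemma \ref{lem:bloc} is in the spirit of their representation by game forms \citep{P98}. With two agents, the condition contains an intersection property of the kind found by \cite{MR90} and \cite{DS91}. The use of agents with nonequivalent utilities to separate incentives goes back to \cite{ADS94}.

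Games between a team and a single adversary are analyzed by \cite{SK97}. \cite{SV19} quantify the failure of the minimax theorem between two teams. Lemma \ref{lem:team} adapts to these games the deformation argument behind the saddle point theorems of critical point theory \citep{R86}. Its proof is self-contained.

\section{Model}\label{sec:model}

There is a set $I=\{1,\dots,n\}$ of agents, with $n\ge2$, and a finite set $A$ of options. The set of lotteries over $A$ is $\Delta\subset\mathbb R^A$. Agents maximize expected utility, and no agent is ever indifferent among all options. Up to a positive affine transformation, the utility function of agent $i$ is therefore a vector $\theta_i$ of Euclidean norm one in
\[
D=\Big\{d\in\mathbb R^A:\sum_{x\in A}d(x)=0\Big\}.
\]
Her utility from the lottery $\ell$ is $\theta_i\cdot\ell$. Note that $|\theta_i\cdot(\ell-\ell')|\le\|\ell-\ell'\|\le2$ for all $\ell,\ell'\in\Delta$.

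A \textit{state} is a profile $\theta=(\theta_1,\dots,\theta_n)$. The domain $\Theta$ is an arbitrary finite set of states, and $\Theta_i$ is the set of utility vectors that agent $i$ has in some state. The state is common knowledge among the agents and unknown to the designer. A social choice function (SCF) is a map $f:\Theta\to\Delta$.

\subsection{Implementation notions}

A finite mechanism is a map $g:\prod_iM_i\to\Delta$, where each message set $M_i$ is finite. Let $\Sigma_i$ be the simplex of mixed strategies of agent $i$. For $S\subseteq I$, let $\Sigma_S=\prod_{i\in S}\Sigma_i$, and put $\Sigma=\Sigma_I$. Agents randomize independently, and $g(\sigma)$ denotes the lottery induced by $\sigma\in\Sigma$. The set $\mathrm{NE}^g(\theta)$ of pure and mixed Nash equilibria at $\theta$ is nonempty by Nash's theorem.

\begin{definition}
An SCF $f$ is \textbf{virtually implementable by finite mechanisms} if, for every $\varepsilon>0$, there is a finite mechanism $g$ such that $\|g(\sigma)-f(\theta)\|\le\varepsilon$ for all $\theta\in\Theta$ and all $\sigma\in\mathrm{NE}^g(\theta)$.
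\end{definition}

It is customary to require also that the equilibrium outcome be unique and that a pure equilibrium exist. We will see that this makes no difference.

\subsection{Polarized states and bloc consistency}

A state $\theta$ is \textit{polarized} if $\theta_j\in\{\theta_1,-\theta_1\}$ for every $j$. The agents then form two teams with opposite preferences over lotteries, one of which may be empty. For each state $\theta$ and agent $i$, define
\[
L_i(\theta)=\{\ell\in\Delta:\theta_i\cdot\ell\le\theta_i\cdot f(\theta)\},\qquad
O_i(\theta)=\begin{cases}\{j:\theta_j=-\theta_i\}&\text{if $\theta$ is polarized,}\\ I\setminus\{i\}&\text{otherwise.}\end{cases}
\]
We think of $O_i(\theta)$ as the coalition in charge of holding agent $i$ to her utility from $f(\theta)$. The \textit{claims of the state} $\theta$ are the pairs
\[
\big(I,\{f(\theta)\}\big)\qquad\text{and}\qquad\big(O_i(\theta),L_i(\theta)\big),\quad i\in I.
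\]
A claim thus consists of a coalition and a closed convex set of lotteries. If all agents have the same preferences, then $O_i(\theta)=\emptyset$. The empty coalition counts as disjoint from every coalition, including itself.

\begin{definition}
An SCF is \textbf{bloc consistent} if, whenever $(S_1,X_1),\dots,(S_q,X_q)$ are claims of possibly different states and $S_1,\dots,S_q$ are pairwise disjoint, we have $X_1\cap\dots\cap X_q\neq\emptyset$.
\end{definition}

By Helly's theorem it is enough to consider $q\le|A|$. The condition can therefore be checked by solving finitely many systems of linear inequalities.

\medskip
\noindent\textit{Example 1:} Let $A=\{a,b,c\}$, let $n$ be even, and split $I$ into halves $P$ and $Q$. Let $f$ be plurality rule with alphabetical tie-breaking. Consider two polarized states with teams $P$ and $Q$. In the first, $P$ ranks $a\succ c\succ b$, so $a$ is chosen. As $a$ is the worst option for $Q$, this state has the claim $(P,\{a\})$. In the second, $P$ ranks $c\succ a\succ b$, so $b$ is chosen, and this state has the claim $(Q,\{b\})$. Hence $f$ is not bloc consistent.

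\medskip
Our main result is the following.

\begin{proposition}\label{prop:main}
An SCF is virtually implementable by finite mechanisms if and only if it is bloc consistent.
\end{proposition}

The two directions are Propositions \ref{prop:suff} and \ref{prop:nec} below. If $n\ge3$ and no state is polarized, any two coalitions with a claim intersect, so every SCF is bloc consistent. This is the case under the assumption of \cite{AM92}, because a polarized state with $n\ge3$ has two agents with the same preferences.

\section{A finite mechanism}\label{sec:mech}

Throughout this section $f$ is bloc consistent. We first describe a single round and then assemble many rounds into the mechanism.

\subsection{Blocs}

In one round each agent $i$ reports a state $t_i\in\Theta$. Given $t=(t_1,\dots,t_n)$, a claim $(S,X)$ of the state $\theta$ is \textit{active} if $t_j=\theta$ for all $j\in S$. We then say that $S$ forms a \textit{bloc}. All blocs can be satisfied at once.

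\begin{lemma}\label{lem:bloc}
There is a map $g_0:\Theta^n\to\Delta$ such that $g_0(t)\in X$ for every claim $(S,X)$ that is active at $t$.
\end{lemma}

\begin{proof}
We show that the sets of the active claims have a common point.

\textbf{Case 1: all agents report the same state $\theta$.} The lottery $f(\theta)$ belongs to the set of every claim of $\theta$. An active claim of another state has an empty coalition, which is disjoint from $I$. By bloc consistency, its set meets $\{f(\theta)\}$. So $f(\theta)$ is a common point.

\textbf{Case 2: the reports are not all equal.} The coalitions of two distinct claims of the same state have union $I$. Hence at most one claim of each state is active. Active claims of different states have disjoint coalitions, since each agent reports only one state. Bloc consistency provides a common point.
\end{proof}

Fix such a map. It has three properties.
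\begin{enumerate}
\item[(B1)] If all agents report $\theta$, then $g_0(t)=f(\theta)$.
\item[(B2)] If all agents other than $i$ report $\theta$, then $\theta_i\cdot g_0(t)\le\theta_i\cdot f(\theta)$.
\item[(B3)] Let $\theta$ be polarized, with $w=\theta_1$, $P=\{j:\theta_j=w\}$ and $Q=I\setminus P$. If all members of $P$ report $\theta$, then $w\cdot g_0(t)\ge w\cdot f(\theta)$. If all members of $Q$ report $\theta$, then $w\cdot g_0(t)\le w\cdot f(\theta)$.
\end{enumerate}
Property (B1) comes from the claim of $I$, and (B2) holds because $i\notin O_i(\theta)$. The second part of (B3) is the claim $(O_1(\theta),L_1(\theta))$, and it applies to every $t$ when $Q=\emptyset$. The first part is the claim $(O_j(\theta),L_j(\theta))$ for any $j\in Q$, or follows from (B1) when $Q=\emptyset$.

\subsection{Rounds and nominations}

Truthful reporting is an equilibrium of $g_0$, but there may be many others. We remove them with the help of a small lottery.

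Some preliminary choices are needed. If $\theta$ is not polarized, then for each agent $i$ there is an agent $\mu(i)$ with $\theta_{\mu(i)}\ne\pm\theta_i$. We call her the \textit{monitor} of $i$ at $\theta$. The vectors $\theta_i$ and $\theta_{\mu(i)}$ are linearly independent, so we can fix $d_i,d_i'\in D$ such that
\begin{equation}\label{eq:dual}
\theta_i\cdot d_i=1,\qquad\theta_{\mu(i)}\cdot d_i=0,\qquad\theta_i\cdot d_i'=0,\qquad\theta_{\mu(i)}\cdot d_i'=1.
\end{equation}
Let $B\ge1$ bound the norms of these vectors over all agents and all such states. Let $\kappa\in(0,1]$ satisfy $u\cdot u'\le1-\kappa$ whenever $u,u'$ are distinct elements of the same set $\Theta_i$. Given $\varepsilon\in(0,1)$, put $\eta=\varepsilon/(2n|A|)$, choose an integer $K\ge15nB/(\eta\kappa)$, and set
\[
\lambda=\frac{1-\varepsilon}{K},\qquad\varphi=\frac1{K^2},\qquad\delta=\frac1{3nK}.
\]

\medskip
\noindent\textit{Messages:} Each agent $i$ simultaneously announces
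\begin{enumerate}
\item her own utility vector $r_i\in\Theta_i$;
\item a state $t_i^k\in\Theta$ for each round $k=1,\dots,K$;
\item for each other agent, the nomination of one round in $\{1,\dots,K\}$.
\end{enumerate}

\noindent\textit{Outcome:} Let $\bar\ell$ be the uniform lottery and $t^k=(t_1^k,\dots,t_n^k)$. The outcome at the message profile $m$ is
\begin{equation}\label{eq:g}
g(m)=\lambda\sum_{k=1}^Kg_0(t^k)+\varepsilon\bar\ell+\eta\sum_{i\in I}r_i+h(m),
\end{equation}
where the adjustment $h(m)\in D$ is defined next. If $r=(r_1,\dots,r_n)\notin\Theta$, then $h(m)=0$. Otherwise write $\theta$ for the state $r$, and let $e_{ik}=\ind\{t_i^k\ne\theta\}$ record whether agent $i$ \textit{dissents} in round $k$.

\medskip
\noindent\textit{Adjustment if $\theta$ is polarized:} Take $w$, $P$ and $Q$ as in (B3), and let $s_k=w\cdot(g_0(t^k)-f(\theta))$. Let $k_P$ be the first round in which some member of $P$ dissents, and define $k_Q$ likewise. If there is no such round, the index is $\infty$, and $s_\infty=0$. With $s^+=\max\{s,0\}$ and $s^-=\max\{-s,0\}$,
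\begin{equation}\label{eq:hpol}
h(m)=\lambda\big(s^-_{k_P}-s^+_{k_Q}\big)w-\varphi\sum_{i,k}e_{ik}\theta_i.
\end{equation}

\noindent\textit{Adjustment if $\theta$ is not polarized:} Let $z_i$ be the round that the monitor $\mu(i)$ nominates for agent $i$. Then
\begin{equation}\label{eq:hnon}
h(m)=\sum_{i\in I}e_{i,z_i}\big(\delta^{z_i}d_i'-3\lambda d_i\big)-\varphi\sum_{i,k}e_{ik}\theta_i.
\end{equation}

The norm of \eqref{eq:hpol} is at most $(2+n)/K$, and that of \eqref{eq:hnon} is at most $(4nB+n)/K$. Thus in all cases
\begin{equation}\label{eq:small}
\|h(m)\|\le 5nB/K\le\eta\kappa/3.
\end{equation}
Each coordinate of $\eta\sum_ir_i+h(m)$ is therefore at least $-2n\eta=-\varepsilon/|A|$, and the coordinates sum to zero. So the last three terms of \eqref{eq:g} add up to $\varepsilon$ times a lottery, and $g(m)\in\Delta$.

\subsection{Nash implementation}

\begin{proposition}\label{prop:suff}
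Let $f$ be bloc consistent. At every state $\theta$, the mechanism \eqref{eq:g} has a pure Nash equilibrium. Every pure or mixed Nash equilibrium yields the lottery
\[
(1-\varepsilon)f(\theta)+\varepsilon\bar\ell+\eta\sum_{i\in I}\theta_i,
\]
which is within $2\varepsilon$ of $f(\theta)$.
\end{proposition}

The proof is in Appendix \ref{app:suff}, and its logic is as follows. The term $\eta r_i$ makes each agent reveal her own preferences, so the adjustment is computed at the true state. The adjustment is far too small to correct the outcome directly, but it is large enough to govern one round.

At a polarized state, each team is compensated for its loss in the first round in which it fails to form its bloc. By (B3), the earliest round with any dissent is then worth exactly as much as $f(\theta)$ to everyone. An agent who withdraws her dissent loses nothing in that round, and she may move her team's compensation to a later one.

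At any other state, a dissenter is fined if her monitor nominates the right round. The danger is that monitors spread their nominations over many rounds, which would dilute the fines. Independence prevents this. By (B2), dissent pays only if someone else dissents in the same round, so the total probability of dissent in a round is either zero or bounded away from zero. A monitor with a strong enough taste for early rounds then nominates the first round of dissent with certainty.

\section{A necessary condition}\label{sec:nec}

We now show that every finite mechanism that approximates $f$ must, in a suitable sense, let each coalition enforce its claim.

\subsection{Games between two teams}

Fix finite message sets. The following notion extends that of a strategy which guarantees an outcome.

\begin{definition}
A coalition $S$ \textbf{secures} a set $Z\subseteq\Sigma$ if there is a continuous map $\beta:\Sigma\to\Sigma_S$ such that every $\sigma\in\Sigma$ with $\sigma_S=\beta(\sigma)$ belongs to $Z$.
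\end{definition}

A constant map $\beta$ corresponds to an ordinary guarantee. Since $\Sigma_\emptyset$ is a single point, the empty coalition secures only $\Sigma$.

\begin{lemma}\label{lem:disjoint}
If pairwise disjoint coalitions $S_1,\dots,S_q$ secure $Z_1,\dots,Z_q$ respectively, then $Z_1\cap\dots\cap Z_q\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_q$ be the corresponding maps. Send $\sigma$ to the profile in which each $S_p$ plays $\beta_p(\sigma)$ and every remaining agent $i$ plays $\sigma_i$. This is a continuous map from $\Sigma$ to itself. It has a fixed point by Brouwer's theorem, and that point lies in every $Z_p$.
\end{proof}

The next lemma takes the place of the minimax theorem.

\begin{lemma}\label{lem:team}
Consider a finite game in which every member of $S$ has the expected payoff $G(\sigma)$ and every other agent has the expected payoff $-G(\sigma)$. If $G(\sigma)>c$ at every Nash equilibrium $\sigma$, then $S$ secures $\{\sigma:G(\sigma)\ge c\}$.
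\end{lemma}

\begin{proof}
We may assume that $G\le c$ somewhere on $\Sigma$, since otherwise any map works. View $G$ as a multilinear polynomial on $\prod_i\mathbb R^{M_i}$. Let $\pi_i$ be the nearest-point projection onto $\Sigma_i$, and let $\pi=(\pi_i)_{i\in I}$.

\textbf{Step 1: a direction along which $G$ increases.} For $\sigma\in\Sigma$, define
\[
\begin{array}{lll}
b_i(\sigma)=\pi_i\big(\sigma_i+\nabla_iG(\sigma)\big),&\xi_i(\sigma)=b_i(\sigma)-\sigma_i&\text{if }i\in S,\\[4pt]
b_i(\sigma)=\pi_i\big(\sigma_i-\nabla_iG(\sigma)\big),&\xi_i(\sigma)=\sigma_i-b_i(\sigma)&\text{if }i\notin S.
\end{array}
\]
These maps are continuous. Recall that $(y-\pi_i(y))\cdot(x-\pi_i(y))\le0$ for all $y\in\mathbb R^{M_i}$ and $x\in\Sigma_i$. Taking $y=\sigma_i\pm\nabla_iG(\sigma)$ and $x=\sigma_i$, and summing over $i$, gives
\[
\nabla G(\sigma)\cdot\xi(\sigma)\ge\|\xi(\sigma)\|^2.
\]
If $\xi(\sigma)=0$, the same projection inequality with arbitrary $x$ shows that each $\sigma_i$ is a best response, because payoffs are linear in $\sigma_i$. The compact set $\{\sigma\in\Sigma:G(\sigma)\le c\}$ contains no equilibrium. Hence there is $\gamma>0$ such that $\|\xi\|^2\ge\gamma$ on this set.

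Let $C\ge1$ bound the operator norm of the Hessian of $G$ on $\Sigma$. Put $\tau=1/C$ and $\sigma'=\sigma-\tau\xi(\sigma)$. Whenever $\sigma'\in\Sigma$, Taylor's formula yields
\begin{equation}\label{eq:taylor}
G(\sigma')\le G(\sigma)-\tau\|\xi(\sigma)\|^2+\frac{C\tau^2}2\|\xi(\sigma)\|^2=G(\sigma)-\frac\tau2\|\xi(\sigma)\|^2.
\end{equation}

\textbf{Step 2: raising the secured level.} Suppose that $S$ secures $\{G\ge v\}$ by means of $\beta$. Define
\[
\beta^+(\sigma)=\frac{\beta(\pi(\sigma'))+\tau\,b_S(\sigma)}{1+\tau}.
\]
This map is continuous and takes values in $\Sigma_S$ by convexity. Let $\sigma\in\Sigma$ satisfy $\sigma_S=\beta^+(\sigma)$. Then
\[
\sigma'_S=(1+\tau)\sigma_S-\tau b_S(\sigma)=\beta(\pi(\sigma'))\in\Sigma_S,
\]
while $\sigma_i'=(1-\tau)\sigma_i+\tau b_i(\sigma)\in\Sigma_i$ for $i\notin S$. Thus $\sigma'\in\Sigma$, so $\pi(\sigma')=\sigma'$ and $\sigma'_S=\beta(\sigma')$. It follows that $G(\sigma')\ge v$. By \eqref{eq:taylor}, either $G(\sigma)>c$ or $G(\sigma)\ge v+\tau\gamma/2$. So $S$ secures $\{G\ge\min\{c,v+\tau\gamma/2\}\}$.

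\textbf{Step 3: iteration.} Any constant map secures $\{G\ge\min_\Sigma G\}$. The increment $\tau\gamma/2$ does not depend on $v$ or $\beta$, so finitely many applications of Step 2 reach the level $c$.
\end{proof}

\subsection{Necessity of bloc consistency}

\begin{proposition}\label{prop:nec}
If $f$ is virtually implementable by finite mechanisms, then it is bloc consistent.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and a finite mechanism $g$ whose equilibrium outcomes are within $\varepsilon$ of $f$. For a claim $(S,X)$ of a state $\theta$, define a relaxed set $X^\varepsilon$ as follows. For the claim of $I$, it consists of the lotteries within $\varepsilon$ of $f(\theta)$. For the claim $(O_i(\theta),L_i(\theta))$, it consists of the lotteries $\ell$ with $\theta_i\cdot\ell\le\theta_i\cdot f(\theta)+2\varepsilon$. We show that $S$ secures $\{\sigma:g(\sigma)\in X^\varepsilon\}$. Pick $\sigma^*\in\mathrm{NE}^g(\theta)$.

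\textbf{Case 1: the claim is $(I,\{f(\theta)\})$.} The constant map $\beta=\sigma^*$ works.

\textbf{Case 2: the claim is $(O_i(\theta),L_i(\theta))$ and $\theta$ is not polarized.} The constant map $\beta=\sigma^*_{-i}$ works, because every $\sigma_i$ satisfies
\[
\theta_i\cdot g(\sigma_i,\sigma^*_{-i})\le\theta_i\cdot g(\sigma^*)\le\theta_i\cdot f(\theta)+\varepsilon.
\]

\textbf{Case 3: the claim is $(O_i(\theta),L_i(\theta))$ and $\theta$ is polarized.} Put $G(\sigma)=-\theta_i\cdot g(\sigma)$. At $\theta$, the members of $O_i(\theta)$ have the payoff $G$ and all other agents have the payoff $-G$. Every equilibrium satisfies $G\ge-\theta_i\cdot f(\theta)-\varepsilon$. Apply Lemma \ref{lem:team} with $c=-\theta_i\cdot f(\theta)-2\varepsilon$.

Now take claims $(S_1,X_1),\dots,(S_q,X_q)$ with pairwise disjoint coalitions. By Lemma \ref{lem:disjoint}, some lottery $\ell^\varepsilon$ belongs to every $X_p^\varepsilon$. Since $\Delta$ is compact, these lotteries have a limit point as $\varepsilon\to0$, and it belongs to every $X_p$.
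\end{proof}

This completes the proof of Proposition \ref{prop:main}. Appendix \ref{app:compact} shows that the characterization is unchanged if continuous mechanisms with compact message spaces are allowed.

\subsection{Two options}

When $A=\{a,b\}$, every state is polarized and can be identified with the set $S$ of agents who prefer $a$. Let $\alpha(S)$ be the probability that $f$ assigns to $a$.

\begin{proposition}
With two options, $f$ is virtually implementable by finite mechanisms if and only if $\alpha(S)\le\alpha(S')$ for all states $S\subseteq S'$.
\end{proposition}

\begin{proof}
Identify a lottery with the probability of $a$. The claims of the state $S$ are $(I,\{\alpha(S)\})$, together with $(S,[\alpha(S),1])$ if $S\ne I$ and $(I\setminus S,[0,\alpha(S)])$ if $S\ne\emptyset$. If $S\subsetneq S'$, then $S$ and $I\setminus S'$ are disjoint, so bloc consistency requires $\alpha(S)\le\alpha(S')$.

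Conversely, let $\alpha$ be monotone and take claims with pairwise disjoint coalitions. If one of them is $(I,\{\alpha(S)\})$, the sets of the others can only be $[\alpha(\emptyset),1]$ or $[0,\alpha(I)]$, and these contain $\alpha(S)$. Otherwise, any two intervals $[\alpha(S),1]$ and $[0,\alpha(S')]$ in the family satisfy $S\subseteq S'$. Hence no lower endpoint exceeds an upper endpoint, and the intervals have a common point.
\end{proof}

\subsection{Voting rules and monotonic rules}

With more options, the condition is permissive toward rules that follow the majority in a polarized society.

\begin{proposition}
Suppose that preferences over options are strict. The following SCFs are virtually implementable by finite mechanisms:
\begin{enumerate}
\item for odd $n\ge3$, any SCF that selects the top option of the larger team at each polarized state;
\item for even $n\ge4$, plurality rule with uniform random tie-breaking.
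\end{enumerate}
\end{proposition}

\begin{proof}
Call a claim $(S,X)$ trivial if $X=\Delta$. In both cases, at a polarized state with unequal teams, the claim of the smaller (possibly empty) team is trivial, because $f(\theta)$ is the best lottery for its opponents.

For odd $n$, every nontrivial claim thus belongs to a strict majority. A family with disjoint coalitions contains at most one such claim, and its set is nonempty.

For even $n$, the only further possibility is a family with exactly two nontrivial claims, $(O_i(\theta),L_i(\theta))$ and $(O_j(\theta'),L_j(\theta'))$, where both states are polarized with teams of size $n/2$. Here $f(\theta)$ gives probability $1/2$ to the best option of $i$ and $1/2$ to her worst. So $L_i(\theta)$ contains every lottery that gives probability at least $1/2$ to her worst option, and likewise for $L_j(\theta')$. The even mixture of these two worst options belongs to both sets.
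\end{proof}

The first part covers plurality, Borda and every Condorcet consistent rule. The second part should be compared with Example 1: for an even electorate, the tie-breaking rule can decide whether plurality is implementable. The next example shows that the classical sufficient conditions for exact implementation do not imply bloc consistency.

\medskip
\noindent\textit{Example 2:} Let $A=\{a,b,c,d\}$, and split $I$ into teams $P$ and $Q$ with at least two members each. There are two states. Before normalization, the members of $P$ have the utilities
\[
u=(4,5,0,1)\text{ at }\theta\qquad\text{and}\qquad u'=(5,4,1,0)\text{ at }\theta',
\]
and the members of $Q$ have $-u$ and $-u'$. Let $f(\theta)=a$ and $f(\theta')=c$.

This SCF is Maskin monotonic. From $\theta$ to $\theta'$, the option $a$ falls below $b$ for the members of $Q$. From $\theta'$ to $\theta$, the option $c$ falls below $d$ for the members of $P$. No veto power holds vacuously, so $f$ is exactly Nash implementable by the theorem of \cite{M99}. Moreover, preferences over options are strict, $f$ is efficient, and no agent ever receives her worst option.

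However, $P$ claims $\{\ell:u\cdot\ell\ge4\}$ and $Q$ claims $\{\ell:u'\cdot\ell\le1\}$. These sets are disjoint because $u\le u'+1$ in every coordinate. By Proposition \ref{prop:nec}, $f$ is not even virtually implementable by finite mechanisms.

\section{Conclusion}\label{sec:conc}

Without money and without integer games, virtual implementation faces exactly one obstacle. In a polarized society each team behaves like a single agent, and the power that it needs in one state stays with it in all the others. Whenever the resulting claims are compatible, blocs and a small lottery are enough.

The result has limits. The mechanism depends on the cardinal utilities in the domain, and it uses many rounds, so the behavioral objections of \cite{GR92} apply to it. At states that are not polarized, the proof uses the independence of mixed strategies, and we make no assertion about correlated equilibria. For exact implementation by finite mechanisms, we have shown only that bloc consistency is necessary. We have not treated correspondences, completely indifferent agents or incomplete information.

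\appendix
\bigskip
\noindent\textbf{\Large Appendix}

\section{Equilibria of the mechanism}\label{app:suff}

\noindent Proof of Proposition \ref{prop:suff}.

Fix the true state $\theta$ and an equilibrium $\sigma$. Every message in the support of $\sigma_i$ is a best response to $\sigma_{-i}$.

\medskip
\noindent A. Each agent announces her true utility vector.

Suppose that agent $i$ replaces an announcement $r_i\ne\theta_i$ by $\theta_i$ and keeps the rest of her message. In \eqref{eq:g}, only $\eta r_i$ and $h$ change. By \eqref{eq:small}, whatever the other messages, her utility increases by at least
\[
\eta(1-\theta_i\cdot r_i)-2\eta\kappa/3\ge\eta\kappa/3>0.
\]
Hence $r=\theta$ with probability one. The deviations considered below leave $r$ unchanged, so dissent is always measured against the true state.

\medskip
\noindent B. Nobody dissents if $\theta$ is polarized.

Put
\[
V=\sum_{l=1}^Ks_l+s^-_{k_P}-s^+_{k_Q}.
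\]
By \eqref{eq:g} and \eqref{eq:hpol}, up to terms that do not depend on her reports $t_i^1,\dots,t_i^K$, the utility of agent $i$ is
\[
\lambda V-\varphi\sum_le_{il}\quad\text{if }i\in P,\qquad\qquad-\lambda V-\varphi\sum_le_{il}\quad\text{if }i\in Q.
\]

Consider any message profile with $r=\theta$ and no dissent before round $k$. Then $s_l=0$ for $l<k$ by (B1), and $k_P,k_Q\ge k$. We check that
\begin{equation}\label{eq:zero}
s_k+\ind\{k_P=k\}\,s_k^--\ind\{k_Q=k\}\,s_k^+=0.
\end{equation}
There are four cases.
\begin{itemize}
\item[--] If $k_P=k_Q=k$, then \eqref{eq:zero} is the identity $s_k=s_k^+-s_k^-$.
\item[--] If $k_P=k<k_Q$, all members of $Q$ report $\theta$ in round $k$. By (B3), $s_k\le0$, so $s_k+s_k^-=0$.
\item[--] If $k_Q=k<k_P$, all members of $P$ report $\theta$ in round $k$. By (B3), $s_k\ge0$, so $s_k-s_k^+=0$.
\item[--] If both indices exceed $k$, then $s_k=0$ by (B1).
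\end{itemize}
At every such profile, therefore,
\begin{equation}\label{eq:V}
V=\sum_{l>k}s_l+\ind\{k_P>k\}\,s^-_{k_P}-\ind\{k_Q>k\}\,s^+_{k_Q}.
\end{equation}

Suppose that some $i\in P$ dissents in round $k$ and changes $t_i^k$ to $\theta$. Formula \eqref{eq:V} applies before and after the change. Its first and third terms are unaffected, since neither $k_Q$ nor any $s_l$ with $l>k$ changes. Its second term is zero before the change and nonnegative after it. So $V$ does not decrease, and agent $i$ gains at least $\varphi$. If instead $i\in Q$, the first two terms are unaffected and the third goes from zero to a nonpositive number. So $V$ does not increase, and again she gains at least $\varphi$.

If dissent had positive probability under $\sigma$, we could apply this to the first round $k$ in which it does. Some message in the support of $\sigma$ would then fail to be a best response.

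\medskip
\noindent C. Nobody dissents if $\theta$ is not polarized.

By \eqref{eq:dual} and \eqref{eq:hnon}, up to terms that do not depend on her reports $t_i^1,\dots,t_i^K$, the utility of agent $i$ is
\[
\lambda\sum_l\theta_i\cdot g_0(t^l)-3\lambda e_{i,z_i}-\varphi\sum_le_{il}.
\]
Likewise, the only part of the utility of the monitor $\mu(i)$ that depends on her nomination $z_i$ is $\delta^{z_i}e_{i,z_i}$.

Let $p_{il}$ be the probability that agent $i$ dissents in round $l$. Take a message in which $i$ dissents in round $k$, and change $t_i^k$ to $\theta$. If no other agent dissents in that round, then $\theta_i\cdot g_0(t^k)$ does not fall, by (B1) and (B2). Otherwise it falls by at most $2$. The other agents' messages, which include $z_i$, are independent of hers. Her expected gain is thus at least
\begin{equation}\label{eq:gain}
\varphi+3\lambda\Pr(z_i=k)-2\lambda\min\Big\{1,\sum_{j\ne i}p_{jk}\Big\}.
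\end{equation}
Consequently, \eqref{eq:gain} is nonpositive whenever $p_{ik}>0$.

Suppose that dissent has positive probability, and let $k$ be the first round in which it does. Applying \eqref{eq:gain} to an agent who dissents in round $k$ with positive probability gives
\[
\sum_{j\in I}p_{jk}\ge\frac{\varphi}{2\lambda}\ge\frac1{2K}.
\]
So some agent $i$ has $p_{ik}\ge1/(2nK)>\delta$.

Her monitor obtains $\delta^lp_{il}$ in expectation from nominating round $l$. This is zero for $l<k$, exceeds $\delta^{k+1}$ for $l=k$, and is at most $\delta^{k+1}$ for $l>k$. Hence $z_i=k$ with probability one. But then \eqref{eq:gain} is at least $\varphi+\lambda>0$ for agent $i$, which contradicts $p_{ik}>0$.

\medskip
\noindent D. Outcome and existence.

By parts A to C, with probability one $r=\theta$ and nobody dissents. Then $h=0$ and $g_0(t^k)=f(\theta)$ for all $k$, which gives the stated outcome. This outcome is $(1-\varepsilon)f(\theta)$ plus $\varepsilon$ times a lottery, so it is within $2\varepsilon$ of $f(\theta)$.

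Finally, take any pure profile in which $r=\theta$ and nobody dissents, and consider a pure best response of agent $i$ to it. By part A, she announces $\theta_i$. She does not dissent either, since correcting her first false report would be profitable by part B or by \eqref{eq:gain}. When nobody dissents, her nominations do not affect the outcome. Her original message is therefore a best response, and the profile is an equilibrium. \qed

\section{Compact mechanisms}\label{app:compact}

\begin{proposition}
Let each $M_i$ be a compact metric space and let $g:\prod_iM_i\to\Delta$ be continuous. Suppose that at every state $\theta$, every Nash equilibrium in Borel mixed strategies yields a lottery within $\varepsilon>0$ of $f(\theta)$. Then some restriction of $g$ to finite message sets has all its equilibrium outcomes within $2\varepsilon$ of $f$.
\end{proposition}

\begin{proof}
For each integer $q\ge1$, restrict $g$ to finite $1/q$-nets $M_i^q\subseteq M_i$. Suppose that each restriction has, at some state, an equilibrium $\sigma^q$ whose outcome is farther than $2\varepsilon$ from the value of $f$. Along a subsequence, the state is a fixed $\theta$ and each $\sigma_i^q$ converges weakly to some $\sigma_i$. The product measures converge weakly as well, so $g(\sigma^q)\to g(\sigma)$ and $\|g(\sigma)-f(\theta)\|\ge2\varepsilon$.

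Given $m_i\in M_i$, choose $m_i^q\in M_i^q$ with $m_i^q\to m_i$. Since $g$ is uniformly continuous, $g(m_i^q,\sigma^q_{-i})\to g(m_i,\sigma_{-i})$. The equilibrium inequalities thus pass to the limit. So $\sigma$ is an equilibrium of $g$ at $\theta$, a contradiction.
\end{proof}

\end{document}
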